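\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Truthful Procurement with Interdependent Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive one, the best approximation to social cost
that truthful procurement can guarantee under arbitrary feasibility
constraints, when $n$ sellers have interdependent costs satisfying $c$-single
crossing. A deterministic mechanism achieves $1+(n-1)c$, and no randomized
mechanism beats $(n-1)c$. For a single contract and fixed $c>1$, the optimal
deterministic ratio is still $\Theta(n)$, even with binary signals, where
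randomization achieves a ratio independent of $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A contractor who inspects a building site learns about her rivals' costs as
well as her own. Costs are then \emph{interdependent}, in the sense of
\citet{MW}. A buyer can still award a contract to the cheapest seller if each
seller's news matters most to that seller, a condition called single crossing
\citep{DM,RT}. But the contractor who finds rock under the site may be the one
best equipped to remove it.

Table~\ref{tab:example} gives an example. Only seller $1$ observes the news.
Efficiency calls for hiring her after bad news and not after good news. But any
terms that induce her to work when her cost is $11$ also induce her to work when
it is $1$, so no truthful mechanism is efficient.

\begin{table}[h]
\caption{Costs in a two-seller example.}\label{tab:example}
\begin{center}
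\begin{tabular}{l|cc}
 & good news & bad news\\ \hline
seller $1$ & $1$ & $11$\\
seller $2$ & $0$ & $30$
\end{tabular}
\end{center}
\end{table}

How much efficiency must be lost? For the problem of \emph{selling} an object,
much is known. \citet{EFFG} introduced \textbf{$c$-single crossing}, under which
a signal moves each rival's value at most $c$ times as much as its owner's
value. They gave a deterministic auction with approximation ratio $(n-1)c$, and
one with ratio $c$ when there are two bidders or signals are binary.
\citet{Feldman} obtains $O(c\log n)$ by randomizing, and obtains $c$
deterministically if values are also submodular over signals (SOS). Under SOS
alone, randomized auctions achieve constant ratios \citep{EFFGK,LSZ,Feldman}.

These guarantees do not carry over to \emph{buying}. \citet{LMX} began the study
of approximation in procurement with interdependent costs, and pointed out the
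difficulty. An auction that does well with constant probability obtains a
constant share of the optimal value. In procurement, the remaining probability
can be arbitrarily expensive: a coin toss in Table~\ref{tab:example} has no
finite ratio. \citet{LMX} give algorithms and hardness results for computing the
best mechanism on a given instance. That leaves the worst-case question: what
ratio can a buyer guarantee on all instances that satisfy $c$-single crossing?
For three or more sellers and $c>1$, we know of no earlier bound that depends
only on $n$ and $c$.

We answer this question with one rule. For each set of sellers that the buyer
could hire, add to its cost a markup, equal to the amount by which its members'
news raises the costs of everyone else. Then hire the set with the lowest
marked-up cost. After bad news in Table~\ref{tab:example}, seller $1$ has
marked-up cost $11+30$ and seller $2$ has marked-up cost $30+0$, so the rule
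hires seller $2$.

The rule can be implemented truthfully for every feasibility constraint, and its
ratio is at most $1+(n-1)c$. No mechanism guarantees less than $(n-1)c$, even if
it randomizes and costs are linear.

One might expect a better bound when there is only one contract to award. For
deterministic mechanisms, the ratio is still at least $1+(n-1)(c-1)$. Our
construction has binary signals, and good news has diminishing returns. Either
property would be enough to sell an object with ratio $c$. The lower bound
depends on determinism: with binary signals, we construct a randomized mechanism
with ratio $2c^2+2c$. Table~\ref{tab:results} collects the bounds.

\begin{table}[h]
\caption{Bounds on the optimal procurement ratio under $c$-single crossing.}
\label{tab:results}
\begin{center}\small
\begin{tabular}{ll|cc}
Environment & Mechanisms & Lower bound & Upper bound\\ \hline
any constraint & either kind & $(n-1)c$ & $1+(n-1)c$\\
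one contract & deterministic & $1+(n-1)(c-1)$ & $1+(n-1)c$\\
one contract, binary signals & deterministic & $1+(n-1)(c-1)$ & $1+(n-1)c$\\
one contract, binary signals & randomized & $c$ & $2c^2+2c$\\
one contract, submodular costs & either kind & $c$ & $c$
\end{tabular}
\end{center}
\end{table}

The rule also gives a new result for selling. For downward-closed constraints,
\citet[Appendix C]{Feldman} shows that the optimal deterministic ratio under SOS
and $c$-single crossing is $(n-1)c$. We show that dropping SOS raises this ratio
by at most one.

Our rule has several antecedents. Assessing an agent by what the others would
have without her goes back to \citet{Clarke}. \citet{EFFGK} secure truthfulness
by resetting the signals of potential winners. \citet{LSZ} allocate in
proportion to each bidder's effect on the highest value. Closest is the
logarithmic mechanism of \citet{Feldman}, which samples bidders and selects the
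one whose removal, with her signal reset, leaves the smallest \emph{maximum}
value in the sample. We use the \emph{sum} over everyone outside a set. This
yields an estimate that is accurate for every set at once, including the
cheapest, and it requires no sampling.

Section~\ref{sec:general} defines the rule and treats arbitrary constraints.
Section~\ref{sec:single} treats a single contract.
Section~\ref{sec:discussion} describes what remains open, and
Appendix~\ref{app:proofs} contains the longer proofs.

\section{The model and general bounds}\label{sec:general}

\subsection{Costs and mechanisms}

The set of sellers is $N=\{1,\ldots,n\}$, with $n\geq2$. Seller $i$ privately
observes a signal $s_i\in\{0,\ldots,K_i\}$. Signals are \textbf{binary} if every
$K_i\leq1$. Her cost of being hired is $v_i(s)\geq0$, where the function $v_i$
is public and is nondecreasing in every signal. Thus higher signals are worse
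news. For $A\subseteq N$, we write $v(A,s)=\sum_{i\in A}v_i(s)$. To
\textbf{reset} a signal is to replace it by $0$. We write $s^{-A}$ for the
profile $s$ with the signals of $A$ reset, and $s^{-i}$ for $s^{-\{i\}}$.

The buyer must hire a set from a nonempty family $\mathcal F\subseteq2^N$. For
instance, $\mathcal F$ may consist of the paths between two nodes of a network
whose edges are the sellers. There is \textbf{one contract} if $\mathcal F$
consists of all singletons.

\begin{definition}
Costs satisfy \textbf{$c$-single crossing}, for $c\geq1$, if whenever $s'$ is
obtained from $s$ by raising the signal of one seller $i$,
\[
v_j(s')-v_j(s)\leq c\,[v_i(s')-v_i(s)]\qquad\text{for all }j\neq i.
\]
Costs have \textbf{spillover at most $\gamma$} if, for all such $i$, $s$ and
$s'$,
\[
\sum_{j\neq i}[v_j(s')-v_j(s)]\leq\gamma\,[v_i(s')-v_i(s)].
\]
\end{definition}

Under $c$-single crossing, spillover is at most $(n-1)c$. It is at most $dc$ if,
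in addition, each signal affects at most $d$ rivals.

An \textbf{allocation rule} maps reported profiles to lotteries over
$\mathcal F$. Let $x_i(s)$ be the probability that it hires $i$. A
\textbf{mechanism} adds an expected payment $p_i(s)$ to each seller. It is
\textbf{truthful} if it is ex post incentive compatible and individually
rational, that is, if for all $i$, $s$ and $t_i$,
\[
p_i(s)-x_i(s)v_i(s)\geq
\max\{0,\;p_i(t_i,s_{-i})-x_i(t_i,s_{-i})v_i(s)\}.
\]
It has \textbf{ratio} $\rho$ if, at every profile $s$,
\[
\sum_i x_i(s)v_i(s)\leq\rho\min_{A\in\mathcal F}v(A,s).
\]
Payments are transfers, and do not count toward social cost.

An allocation rule is \textbf{monotone} if each $x_i$ is nonincreasing in $s_i$.
We use a standard characterization \citep{RT,LMX}, whose proof we repeat in the
appendix.

\begin{lemma}\label{lem:monotone}
Every monotone allocation rule is part of a truthful mechanism. Conversely, in
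any truthful mechanism, $v_i(t_i,s_{-i})<v_i(s)$ implies
$x_i(t_i,s_{-i})\geq x_i(s)$.
\end{lemma}

\subsection{The markup rule}

The \textbf{marked-up cost} of a set $A$ is
\[
H(A,s)=v(A,s)+\sum_{j\notin A}\left[v_j(s)-v_j(s^{-A})\right].
\]
The \textbf{markup rule} hires a set $A\in\mathcal F$ that minimizes $H(A,s)$,
breaking ties by a fixed order on $\mathcal F$. It does not depend on $c$ or
$\gamma$.

The analysis rests on two facts. The first is the identity
\begin{equation}\label{eq:identity}
H(A,s)=v(N,s)-Q(A,s),\qquad\text{where}\qquad
Q(A,s)=\sum_{j\notin A}v_j(s^{-A}).
\end{equation}
The term $v(N,s)$ is common to all sets, and $Q(A,s)$ does not depend on the
signals of $A$. The second is that markups are bounded in proportion to costs.

\begin{lemma}\label{lem:sandwich}
If spillover is at most $\gamma$, then for every $A\subseteq N$ and every $s$,
\[
v(A,s)\leq H(A,s)\leq(1+\gamma)\,v(A,s).
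\]
\end{lemma}
\begin{proof}
The first inequality holds because costs are nondecreasing. For the second, pass
from $s$ to $s^{-A}$ by resetting the members of $A$ one at a time. When $i$ is
reset, her cost starts at no more than $v_i(s)$ and ends at no less than $0$.
Hence that step lowers the total cost of the sellers outside $A$ by at most
$\gamma v_i(s)$. Sum over $i\in A$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\mathcal F$, the markup rule is part of a deterministic truthful
mechanism. It has ratio $1+\gamma$ if spillover is at most $\gamma$. In
particular, it has ratio $1+(n-1)c$ under $c$-single crossing.
\end{theorem}
\begin{proof}
By \eqref{eq:identity}, the rule hires the first maximizer of $Q(\cdot,s)$ in
$\mathcal F$. Call it $A$, and let some $i\in A$ lower her signal. Then
$Q(B,\cdot)$ is unchanged for every $B$ containing $i$, including $A$, and it
weakly falls for every other $B$. So $A$ is still the first maximizer. The rule
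is therefore monotone, and Lemma~\ref{lem:monotone} supplies the payments.

For every $B\in\mathcal F$, Lemma~\ref{lem:sandwich} gives
\[
v(A,s)\leq H(A,s)\leq H(B,s)\leq(1+\gamma)\,v(B,s).\qedhere
\]
\end{proof}

If each signal affects at most $d$ rivals, the ratio is thus $1+dc$, whatever
the number of sellers.

We next show that Theorem~\ref{thm:upper} cannot be improved by more than one.
The construction adapts the lower bounds for deterministic selling in
\citet[Theorem B.1]{EFFGK} and \citet[Appendix C]{Feldman}. In procurement, it
applies to randomized mechanisms too.

\begin{theorem}\label{thm:lower}
Let $n\geq2$, $c\geq1$ and $\rho<(n-1)c$. There is an instance with binary
signals and affine costs, satisfying $c$-single crossing, on which no truthful
mechanism has ratio $\rho$.
\end{theorem}
\begin{proof}
The buyer needs one of two parallel paths, so
$\mathcal F=\{\{1\},\{2,\ldots,n\}\}$. Only seller $1$ has information,
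$s_1\in\{0,1\}$, and for small $\varepsilon>0$ the costs are
\begin{equation}\label{eq:paths}
v_1(s)=\varepsilon+s_1,\qquad v_j(s)=\varepsilon^2+cs_1\quad(j\geq2).
\end{equation}
Suppose a truthful mechanism has ratio $\rho$. At $s_1=0$, we have
$x_1(0)\varepsilon\leq\rho(n-1)\varepsilon^2$. By Lemma~\ref{lem:monotone},
$x_1(1)\leq x_1(0)\leq\rho(n-1)\varepsilon$. At $s_1=1$, it follows that
\[
\bigl(1-\rho(n-1)\varepsilon\bigr)(n-1)c\leq\rho(1+\varepsilon).
\]
This fails for small enough $\varepsilon$.
\end{proof}

For general $\mathcal F$, the markup rule may have to inspect every feasible
set. For spanning trees, and more generally for the bases of a matroid, it is
enough to mark up each seller separately.

\begin{proposition}\label{prop:matroid}
Suppose that $\mathcal F$ is the family of bases of a matroid and that spillover
is at most $\gamma$. Run the greedy algorithm in decreasing order of
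$Q(\{i\},s)$, breaking ties by index. This rule is monotone and has ratio
$1+\gamma$. It evaluates the costs at only $n$ profiles.
\end{proposition}

\subsection{Selling under arbitrary constraints}

Now interpret $v_i(s)$ as a bidder's value for being served, and $\mathcal F$ as
the family of sets that can be served together. A bidder's utility is her value,
if she is served, minus her payment. A mechanism has ratio $\rho$ if its welfare
is always at least $1/\rho$ times $\max_{A\in\mathcal F}v(A,s)$.

\begin{theorem}\label{thm:selling}
For every $\mathcal F$, if spillover is at most $\gamma$, then there is a
deterministic truthful selling mechanism with ratio $1+\gamma$. In particular,
ratio $1+(n-1)c$ is achievable under $c$-single crossing.
\end{theorem}
\begin{proof}
Serve the first maximizer $A$ of $H(\cdot,s)$ in $\mathcal F$, which is the
first minimizer of $Q(\cdot,s)$. If $i\in A$ raises her signal, then
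$Q(A,\cdot)$ is unchanged and every $Q(B,\cdot)$ weakly rises, so $A$ is still
served. Charge each winner her value at her lowest winning report, and charge
losers nothing. The winner's price is at most her value at every winning signal
and at least her value at every losing signal, so the mechanism is truthful.
Finally, Lemma~\ref{lem:sandwich} gives
$(1+\gamma)v(A,s)\geq H(A,s)\geq H(B,s)\geq v(B,s)$ for every $B\in\mathcal F$.
\end{proof}

By the lower bound of \citet{Feldman} stated in the introduction, this ratio is
optimal among deterministic mechanisms up to an additive one.

\section{Awarding a single contract}\label{sec:single}

Throughout this section there is one contract, and $m(s)=\min_jv_j(s)$ denotes
the optimal cost. With the costs in \eqref{eq:paths}, the proof of
Theorem~\ref{thm:lower} shows that no truthful mechanism guarantees a ratio
below $c$: seller $1$ is hired with vanishing probability, and after bad news
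every other seller costs at least $c$. We now ask when the ratio must also grow
with $n$.

\subsection{Deterministic mechanisms}

\begin{theorem}\label{thm:cycle}
For every $n\geq2$ and $c\geq1$, there is a one-contract instance with binary
signals and supermodular costs, satisfying $c$-single crossing, on which no
deterministic truthful mechanism has ratio below $1+(n-1)(c-1)$.
\end{theorem}

Together with Theorem~\ref{thm:upper}, this shows that the optimal deterministic
ratio is $\Theta(n)$ for each fixed $c>1$. The two bounds differ by a factor of
at most $c/(c-1)$.

Here is the construction. Place the sellers on a cycle, with indices taken
modulo $n$. Let $r_k(s)$ be the length of the run of bad news just before seller
$k$. That is, $r_k(s)$ is the largest $r\in\{0,\ldots,n-1\}$ such that
$s_{k-1},\ldots,s_{k-r}$ all equal $1$. Define
\begin{equation}\label{eq:cycle}
v_k(s)=
\begin{cases}
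1+c\,r_k(s)&\text{if }s_k=1,\\
(c-1)\,r_k(s)+\mathbf 1\{r_k(s)=n-1\}&\text{if }s_k=0.
\end{cases}
\end{equation}
Table~\ref{tab:cycle} lists these costs for three sellers.

\begin{table}[h]
\caption{The costs \eqref{eq:cycle} for $n=3$, up to rotation.}\label{tab:cycle}
\begin{center}
\begin{tabular}{c|ccc}
$s$ & $v_1$ & $v_2$ & $v_3$\\ \hline
$(0,0,0)$ & $0$ & $0$ & $0$\\
$(1,0,0)$ & $1$ & $c-1$ & $0$\\
$(1,1,0)$ & $1$ & $1+c$ & $2c-1$\\
$(1,1,1)$ & $1+2c$ & $1+2c$ & $1+2c$
\end{tabular}
\end{center}
\end{table}

When all news is bad, the buyer must hire someone. That seller must still be
hired if her own news turns good. But then her cost is $1+(n-1)(c-1)$, while the
next seller on the cycle has cost $1$. The appendix verifies $c$-single
crossing. It holds because a seller's signal lengthens any other seller's run by
no more than it raises her own cost.

Supermodular costs are those for which the \emph{savings} from good news are
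submodular, so they are the counterpart of SOS values. If costs themselves are
submodular, the bonus weights of \citet[Theorem 4.1]{Feldman} carry over, and
the dependence on $n$ disappears.

\begin{proposition}\label{prop:submodular}
With one contract and submodular costs that satisfy $c$-single crossing, there
is a deterministic truthful mechanism with ratio $c$.
\end{proposition}

\subsection{Randomized mechanisms}

In Theorem~\ref{thm:cycle}, committing to any one seller is costly at some
profile, but the costly profiles are different for different sellers. A lottery
can spread the commitment. With binary signals, this always works.

\begin{theorem}\label{thm:binary}
With one contract, binary signals and $c$-single crossing, there is a randomized
truthful mechanism with ratio $2c^2+2c$.
\end{theorem}

The main step is to find enough inexpensive sellers to share the commitment.
Suppose that costs are positive. Call seller $k$ \textbf{cheap} at $s$ if
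$v_k(s)\leq2c\,m(s)$, and define her \textbf{capacity} as
\[
\pi_k(s)=\frac{m(s^{-k})}{v_k(s^{-k})}.
\]
Hiring $k$ with probability $\pi_k(s)$ at $s$ commits the buyer to an expected
cost of $m(s^{-k})$ on her at $s^{-k}$.

\begin{lemma}\label{lem:capacity}
If costs are positive and satisfy $c$-single crossing, then at every profile the
capacities of the cheap sellers sum to at least $1/(2c)$.
\end{lemma}

The mechanism prefers a seller with good news if one is inexpensive enough,
since hiring her creates no commitment. This step follows the High-if-possible
auction of \citet{EFFG}. Otherwise, it draws a cheap seller in proportion to
capacity. We show that each profile then inherits a commitment to at most one
seller.

\section{Discussion}\label{sec:discussion}

Our bounds leave three gaps. First, for arbitrary constraints, we have not
determined where the optimal ratio lies between $(n-1)c$ and $1+(n-1)c$. Second,
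for one contract, the deterministic bounds are far apart when $c$ is close to
$1$. Third, for one contract and arbitrarily many signal levels, we do not know
the optimal randomized ratio. We have shown only that it lies between $c$ and
$1+(n-1)c$. Lemma~\ref{lem:capacity} holds for any number of levels, but the
rest of the proof of Theorem~\ref{thm:binary} uses that a seller who lowers her
signal cannot lower it again.

The cycle construction does not give a lower bound for selling one object. Under
$c$-single crossing, a bidder whose value is within a factor $c$ of the highest
remains so when her own signal rises \citep{EFFG}. Theorem~\ref{thm:cycle}
exploits the failure of the corresponding statement for costs.

Finally, our mechanisms require the buyer to know the cost functions, and they
control social cost rather than the buyer's expenditure. We also do not know
whether the guarantee of Theorem~\ref{thm:upper} can be attained in polynomial
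time for constraints such as paths.

\appendix

\section{Remaining proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:monotone}}

Fix $i$ and $s_{-i}$, and suppress them from the notation. Given a monotone
rule, set $x(K+1)=0$ and $\delta(\ell)=x(\ell)-x(\ell+1)\geq0$. Pay
$p(t)=\sum_{\ell\geq t}\delta(\ell)v(\ell)$ for report $t$. For a deterministic
rule, this pays a hired seller her cost at her highest winning report. A seller
with signal $s$ who reports $t$ has utility
\[
\sum_{\ell\geq t}\delta(\ell)\,[v(\ell)-v(s)].
\]
The terms with $\ell\geq s$ are nonnegative, and those with $\ell<s$ are
nonpositive. So reporting $t=s$ is optimal and gives nonnegative utility.

Conversely, adding the incentive constraints between two signals $s$ and $t$
gives $[x(t)-x(s)][v(s)-v(t)]\geq0$, which proves the second claim.

\subsection{Proof of Proposition \ref{prop:matroid}}

The greedy algorithm selects $i$ if and only if $i$ is not spanned by the
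sellers who precede her. If $i$ lowers her signal, then $Q(\{i\},\cdot)$ is
unchanged and every other $Q(\{j\},\cdot)$ weakly falls. The set of sellers who
precede her can only shrink, so the rule is monotone.

By \eqref{eq:identity}, the algorithm proceeds in increasing order of
$H(\{i\},s)$. Hence its output $A$ minimizes $\sum_{i\in A}H(\{i\},s)$ among
bases. For any basis $B$, Lemma~\ref{lem:sandwich} gives
\[
v(A,s)\leq\sum_{i\in A}H(\{i\},s)\leq\sum_{i\in B}H(\{i\},s)
\leq(1+\gamma)\,v(B,s).
\]

\subsection{Proof of Theorem \ref{thm:cycle}}

Let $P_{k,\ell}=s_{k-1}s_{k-2}\cdots s_{k-\ell}$, so that
$r_k=\sum_{\ell=1}^{n-1}P_{k,\ell}$. We can rewrite \eqref{eq:cycle} as
\begin{equation}\label{eq:polynomial}
v_k=(c-1)\sum_{\ell=1}^{n-1}P_{k,\ell}+P_{k,n-1}
+s_k\Bigl(1+\sum_{\ell=1}^{n-2}P_{k,\ell}\Bigr).
\end{equation}
This is a multilinear polynomial with nonnegative coefficients. It is therefore
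nonnegative, nondecreasing and supermodular on $\{0,1\}^n$.

To check $c$-single crossing, raise $s_i$ from $0$ to $1$. This does not change
$r_i$. By \eqref{eq:polynomial}, seller $i$'s cost rises by
\[
\Delta=\min\{r_i+1,\;n-1\}\geq1.
\]
Consider seller $j=i+d$, where $1\leq d\leq n-1$. If one of
$s_{i+1},\ldots,s_{i+d-1}$ is $0$, then $r_j$ is unchanged. Otherwise $r_j$
rises from $d-1$ to $\min\{d+r_i,\,n-1\}$, an increase of
$\min\{r_i+1,\,n-d\}\leq\Delta$. By \eqref{eq:cycle}, each unit increase in
$r_j$ raises $v_j$ by at most $c$. So $v_j$ rises by at most $c\Delta$, as
required.

Now take a deterministic truthful mechanism, and let $k$ be the seller it hires
at $s=(1,\ldots,1)$. Resetting her signal strictly lowers her cost, so by
Lemma~\ref{lem:monotone} she is also hired at $s^{-k}$. At that profile
$r_k=n-1$ and $r_{k+1}=0$. Hence
\[
v_k(s^{-k})=1+(n-1)(c-1)\qquad\text{and}\qquad v_{k+1}(s^{-k})=1,
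\]
which gives the bound.

\subsection{Proof of Proposition \ref{prop:submodular}}

Following \citet{Feldman}, let $w_i(s)=v_i(s)+(c-1)[v_i(s)-v_i(s^{-i})]$. Hire
the seller with the smallest $w_i(s)$, breaking ties by index. Since
$v_i\leq w_i\leq cv_i$, this rule has ratio $c$.

Suppose that $i$ lowers her signal and her cost falls by $\delta$. Then $w_i$
falls by exactly $c\delta$. For $j\neq i$, the cost $v_j$ falls by at most
$c\delta$, and the difference $v_j(s)-v_j(s^{-j})$ weakly rises by
submodularity. So $w_j$ falls by at most $c\delta$. The rule is therefore
monotone, and Lemma~\ref{lem:monotone} applies.

\subsection{Proof of Lemma \ref{lem:capacity}}

Fix $s$, and write $m=m(s)$, $a_k=v_k(s^{-k})$, $b_k=m(s^{-k})$ and
$\pi_k=b_k/a_k$. Let $f(k)$ be a seller of least cost at $s^{-k}$. We use two
observations about profiles obtained from $s$ by resetting signals.
\begin{enumerate}
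\item[(i)] Once $k$ has been reset, the cost of $f(k)$ is at most $b_k$, because
costs are nondecreasing.
\item[(ii)] Resetting a seller whose current cost is at most $z$ lowers any
other seller's cost by at most $cz$, by $c$-single crossing and nonnegativity.
\end{enumerate}

Suppose, for a contradiction, that the capacities of the cheap sellers sum to
less than $1/(2c)$. A cheap seller $k$ has
$b_k=\pi_ka_k\leq\pi_kv_k(s)\leq2cm\,\pi_k$. Hence
\begin{equation}\label{eq:bsum}
\sum_{k\text{ cheap}}b_k<m.
\end{equation}

Let $k_1$ be a seller of least cost at $s$, and let $k_{\ell+1}=f(k_\ell)$. Let
$L$ be the largest index such that $k_1,\ldots,k_L$ are distinct.

We first show that these $L$ sellers are all cheap. This is clear for $k_1$.
Suppose that $k_1,\ldots,k_\ell$ are cheap, where $\ell<L$. Starting from $s$,
reset them in that order. Seller $k_1$ has cost $m$ when she is reset. By (i),
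for $2\leq h\leq\ell$, seller $k_h$ has cost at most $b_{k_{h-1}}$ when she is
reset, and $k_{\ell+1}$ has cost at most $b_{k_\ell}$ at the end. By (ii) and
\eqref{eq:bsum},
\[
v_{k_{\ell+1}}(s)\leq b_{k_\ell}+c\Bigl(m+\sum_{h=1}^{\ell-1}b_{k_h}\Bigr)
\leq cm+c\sum_{h=1}^{\ell}b_{k_h}<2cm.
\]
So $k_{\ell+1}$ is cheap.

By the choice of $L$, the map $f$ has a cycle among these cheap sellers. Write
it as $j_1,\ldots,j_p$, with $f(j_h)=j_{h+1}$ for $h<p$ and $f(j_p)=j_1$. We
allow $p=1$. Label the cycle so that $a_{j_1}\geq a_{j_h}$ for every $h$.
Starting from $s^{-j_1}$, reset $j_2,\ldots,j_p$ in that order. By (i), for
$h\geq2$, seller $j_h$ has cost at most $b_{j_{h-1}}$ when she is reset, and
$j_1$ has cost at most $b_{j_p}$ at the end. By (ii),
\[
a_{j_1}\leq b_{j_p}+c\sum_{h=1}^{p-1}b_{j_h}
\leq c\sum_{h=1}^{p}\pi_{j_h}a_{j_h}
\leq c\,a_{j_1}\sum_{h=1}^{p}\pi_{j_h}<\frac{a_{j_1}}{2}.
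\]
Since $a_{j_1}>0$, this is a contradiction.

\subsection{Proof of Theorem \ref{thm:binary}}

By Lemma~\ref{lem:monotone}, it suffices to construct a monotone allocation rule
with the stated ratio. We may assume that costs are positive. Indeed, adding
$\varepsilon>0$ to every cost preserves $c$-single crossing. The monotone rules
form a compact set, so the rules for the perturbed costs have a limit point as
$\varepsilon\to0$, and that rule has the same ratio for the original costs.

We define a provisional lottery at each profile, bound the commitments that
these lotteries create, and then combine the two.

\subsubsection{Step I}

Call a profile $s$ \textbf{easy} if some seller $k$ has $s_k=0$ and
$v_k(s)\leq2c^2m(s)$. Call it \textbf{hard} otherwise. At an easy profile, let
$y(s)$ be the lottery that selects the first such seller for sure. At a hard
profile, let $y(s)$ select among the cheap sellers in proportion to their
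capacities. In both cases,
\begin{equation}\label{eq:ycost}
\sum_k y_k(s)v_k(s)\leq2c^2m(s).
\end{equation}
If $s_k=1$ and $y_k(s)>0$, then $s$ is hard and $k$ is cheap at $s$. In that
case Lemma~\ref{lem:capacity} gives $y_k(s)\leq2c\,\pi_k(s)$, that is,
\begin{equation}\label{eq:commit}
y_k(s)\,v_k(s^{-k})\leq2c\,m(s^{-k}).
\end{equation}

\subsubsection{Step II}

If $s_i=0$ and $K_i=1$, let $s^{+i}$ be the profile $s$ with $i$'s signal raised
to $1$, and define $z_i(s)=y_i(s^{+i})$. Otherwise define $z_i(s)=0$. We claim
that, at each $s$, at most one seller has $z_i(s)>0$.

Suppose that $z_i(s)>0$ and $z_k(s)>0$, where $i\neq k$. Then $s^{+i}$ is hard,
seller $i$ is cheap there, and seller $k$ has signal $0$ there. Therefore
\[
v_k(s^{+i})>2c^2m(s^{+i})\geq c\,v_i(s^{+i}).
\]
By $c$-single crossing,
\[
v_k(s)\geq v_k(s^{+i})-c\,[v_i(s^{+i})-v_i(s)]>c\,v_i(s)\geq v_i(s).
\]
Exchanging $i$ and $k$ gives $v_i(s)>v_k(s)$, a contradiction.

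It follows that $Z(s)=\sum_iz_i(s)$ is at most $1$. Applying \eqref{eq:commit}
at $s^{+i}$ for the one seller, if any, with $z_i(s)>0$, we also have
\begin{equation}\label{eq:zcost}
\sum_i z_i(s)v_i(s)\leq2c\,m(s).
\end{equation}

\subsubsection{Step III}

Define
\[
x_i(s)=z_i(s)+\bigl(1-Z(s)\bigr)\,y_i(s).
\]
These numbers are nonnegative and sum to one. If $s_i=0$ and $K_i=1$, then
$z_i(s^{+i})=0$, and so
\[
x_i(s^{+i})\leq y_i(s^{+i})=z_i(s)\leq x_i(s).
\]
Thus the rule is monotone. By \eqref{eq:ycost} and \eqref{eq:zcost}, its
expected cost at $s$ is at most $(2c^2+2c)\,m(s)$.

\end{document}
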